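# Global phase-locking in small Josephson junction cells: the sharp capacitance threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much capacitance a strongly coupled Josephson junction cell tolerates before its phase-locked state stops being unique. As the normalized loop inductance $l$ tends to zero, a symmetric cell with normalized flux $\varphi$ reaches one and the same locked state from every initial condition, at every overcritical bias, up to the McCumber parameter given by $\beta^3l\sin^4(\varphi/2)=128/27$. Beyond this threshold there is a bias window with exactly two stable locked states and one saddle. The proof covers arbitrary parameter splitting and parallel arrays with any fixed number of junctions. We also resolve the step of the voltage phase shift near half a flux quantum. Its width is of order $l^2$ at $\beta=0$, and a capacitance of order $l$ reverses its direction.

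## I. Introduction

An array of Josephson junctions is a dependable oscillator only if it settles into the same phase-locked state however it is switched on. Basler, Krech and Platov [1] studied the elementary two-junction cell at small inductance. Working formally to first order in $l$ and $\beta$, they found a locked solution for every flux, with a small voltage phase shift except near half a flux quantum. Their expansion does not decide whether this solution is unique or attracting. In other parameter ranges the same circuit shows coexisting and chaotic states [2].

The rigorous results known to us, reviewed in Sec. II, are sufficient conditions for locking. Here we find the boundary itself. For a cell with flux $\varphi\notin2\pi\mathbb Z$ and critical-current splitting $\vartheta$, global locking at every overcritical bias persists up to

$$\beta_c=\frac43\left(\frac2l\right)^{1/3}\frac{1+o(1)}{(1-\vartheta^2)\,|\sin(\varphi/2)|^{4/3}},\qquad l\to0. \tag{1.1}$$

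The admissible capacitance therefore diverges as the cell shrinks.

Section II gives the equations and earlier results. Section III proves a contraction estimate that is uniform in bias and flux. Section IV treats the remaining parameters and completes the main theorem. Equation (1.1) follows in Sec. V. The phase shift is the subject of Sec. VI, and Sec. VII is a summary.

## II. The circuit equations and a short review on global locking

We use the normalization of [1], with scaled time $t$ and, as there, a bias $i_0>1$. The junctions share the products $I_CR_N$ and $R_NC$. Their relative critical currents are $m_{1,2}=1\mp\vartheta$, with $|\vartheta|<1$. Then

$$m_{1,2}\,(\beta\ddot\phi_{1,2}+\dot\phi_{1,2}+\sin\phi_{1,2})=i_0\mp l^{-1}(\phi_1-\phi_2+\varphi). \tag{2.1}$$

We treat this as a special case of the $N$-junction system

$$\beta\ddot\phi+\dot\phi+\sin\phi=i_0\mathbf 1-l^{-1}A(\phi-a),\qquad \phi\in\mathbb R^N. \tag{2.2}$$

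Functions and products of vectors act componentwise. The scalar product is $\langle x,y\rangle=\sum m_nx_n\bar y_n/\sum m_n$, with weights $m_n>0$. The real matrix $A$ is self-adjoint and nonnegative, and its kernel is spanned by $\mathbf 1=(1,\dots,1)$. Its entries may have either sign, so mutual inductances are allowed. The vector $a$ contains the fluxes and any unevenness of the bias. We identify $\phi$ with $\phi+2\pi\mathbf 1$.

A *locked state* of frequency $v$ is a solution with $\phi(t+2\pi/v)=\phi(t)+2\pi\mathbf 1$. The system is *globally locked* if it has an orbitally exponentially stable locked state whose orbit attracts every solution.

Running solutions of coupled junctions were constructed by Levi, Hoppensteadt and Miranker [3]. Baesens and MacKay proved global locking of chains by order preservation, first without inertia and then with overdamped inertia [4]. For the cell, their method needs $\beta=O(l)$. One-dimensional attractors and frequency locking are known when damping and coupling are both large enough; see [5] and the work cited there. Global stability of travelling waves in chains has also been proved for large driving force [6] and for large coupling [7].

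On the other side, $LC$ resonances of interferometers have long been known [8]. Strunz and Elmer [9] give a perturbative Lorentzian line for the corresponding resonance of a chain and discuss the resulting bistability. The fold of such a line, Eq. (2.4) below, is the classical fold of an anharmonic resonance [10]. It suggests an upper bound on $\beta_c$. Our task is to justify that bound and to prove that no other state of any kind appears earlier.

Let $\lambda_k$ be the distinct positive eigenvalues of $A$, let $\Pi_k$ be their projectors, and put $\Pi=\sum_k\Pi_k$. Mode $k$ has frequency $\omega_k=\sqrt{\lambda_k/(\beta l)}$. Its drive, strength and detuning are

$$c_k=\Pi_ke^{ia},\qquad G_k=\frac{\beta\|c_k\|^2}{\omega_k},\qquad D_k=2\beta(i_0-\omega_k), \tag{2.3}$$

with $G_k=D_k=0$ at $\beta=0$. The resonance line is

$$h_G(X):=X+\frac{G}{1+X^2}=D. \tag{2.4}$$

The maximum of $2X/(1+X^2)^2$ is $3\sqrt3/8$. Hence $h_G$ is non-monotone exactly for

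$$G>G_*=\frac{8}{3\sqrt3}.$$

Let $W$ be the open wedge of pairs $(G,D)$ with $G>G_*$ and with $D$ strictly between the two critical values of $h_G$. In $W$, Eq. (2.4) has three roots, at which $h_G'$ has the signs $+,-,+$. Outside the closure of $W$ it has one root, with $h_G'>0$.

## III. A contraction scheme for strong inductive coupling

Write $\phi=\Sigma\mathbf 1+a+y$ with $y\perp\mathbf 1$, and let $p=\dot\Sigma$. Equation (2.2) becomes

$$\beta\dot p+p=i_0-\langle\sin\phi,\mathbf 1\rangle, \tag{3.1a}$$

$$\beta\ddot y+\dot y+l^{-1}Ay=-\Pi\sin\phi. \tag{3.1b}$$

These are stable linear equations with bounded right-hand sides. The flow therefore has a compact, connected global attractor $\mathcal A$. It consists of the solutions for which $p,y,\dot y$ are bounded on the whole time axis.

All estimates in this section refer to such solutions. Constants $C$ depend only on $A$ and the weights. We put

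$$\varepsilon=l+\sqrt{\beta l},\qquad \mu=\min(16,1/\beta),\qquad P=i_0+1,\qquad \sigma=\|\Pi e^{ia}\|\le1,$$

and assume that $\varepsilon$ is small.

### A. The Green's function

The causal Green's function $g$ of (3.1b) satisfies

$$\int_0^\infty e^{\mu t/4}\|g\|\,dt\le C\varepsilon,\qquad \int_0^\infty e^{\mu t/4}\|\dot g\|\,dt\le C. \tag{3.2}$$

To see this, take one mode, with $\kappa=\lambda_k/l\ge8$. For $\beta=0$ we have $g=e^{-\kappa t}$ and the claim is immediate. Otherwise let $r_1,r_2$ solve $\beta r^2-r+\kappa=0$. Then

$$g=\beta^{-1}e^{-r_1t}*e^{-r_2t},\qquad \dot g=\beta^{-1}e^{-r_2t}-r_1g,\qquad g(0)=0.$$

Real roots obey $r_2\ge r_1\ge\kappa$ and $r_2\ge1/(2\beta)$. Both are at least $\mu/2$, so the two integrals are at most $4/\kappa$ and $12$.

For complex roots, $|r_1|=\omega_k$ and

$$|g|\le\beta^{-1}e^{-t/2\beta}\min(t,1/\Omega),\qquad \Omega^2=\omega_k^2-\frac1{4\beta^2}.$$

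The first integral is then at most $\min(16\beta,4/\Omega)\le12/\omega_k$, and the second is at most $16$. This proves (3.2).

### B. Bounds on the attractor

We have $\|\Pi e^{i\phi}\|\le\sigma+\|y\|$ and $y=-g*\Pi\sin\phi$. Taking suprema in time gives

$$\|y\|\le C\varepsilon\sigma,\qquad \sigma/2\le\|\Pi e^{i\phi}\|\le2\sigma. \tag{3.3}$$

Thus $|\langle e^{i\phi},\mathbf 1\rangle|\le\sqrt{1-\sigma^2/4}\le1-\sigma^2/8$. By (3.1a), $p$ is an average of past values of the right-hand side, so

$$i_0-1+\sigma^2/8\le p\le P,\qquad \sigma^2P\le16p. \tag{3.4}$$

The last inequality will keep our estimates uniform as $i_0\to1$.

Differentiating (3.1b) gives

$$\dot y=-g*\Pi[\cos\phi\,(p\mathbf 1+\dot y)], \tag{3.5}$$

whence $\|\dot y\|\le C\varepsilon\sigma P$. Next put $q=\dot p/p$. Differentiating (3.1a) gives

$$\beta(\dot q+q^2)+q=-\langle\cos\phi,\mathbf 1\rangle-\langle\Pi\cos\phi,\dot y\rangle/p .$$

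By (3.3) and (3.4), the right-hand side has modulus at most $1+C\varepsilon\le2$. It follows that

$$-\mu\le q\le2. \tag{3.6}$$

This is clear for $\beta=0$. For $\beta>0$ there are three observations.

1. A value $q>2$ would make $q$ unbounded in the past.
2. The right-hand side of (3.1a) is positive, so $q\ge-1/\beta$.
3. If $\beta\le1/16$, then $\dot q>0$ wherever $q=-4$. A value $q<-4$ would persist for all earlier times and make $p$ unbounded.

Now set $\rho=p/P\le1$ and introduce the weighted norm

$$|f|_*=\sup_t\rho(t)^{-1/4}\|f(t)\|.$$

By (3.6), $\rho(t-s)\le e^{\mu s}\rho(t)$ for $s\ge0$. By (3.2), convolution with $g$ and $\dot g$ has norm at most $C\varepsilon$ and $C$, respectively, in $|\cdot|_*$.

Equation (3.5) then gives $|\dot y|_*\le C\varepsilon\sigma P$. For $\beta>0$ we can differentiate it in two ways. Putting the derivative on $g$ gives $|\ddot y|_*\le C\sigma P$. Putting it on the bracket produces

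$$\Pi\big[\cos\phi\,(\dot p\mathbf 1+\ddot y)-\sin\phi\,(p\mathbf 1+\dot y)^2\big],$$

so that $|\ddot y|_*\le C\varepsilon(\sigma P^2+|\ddot y|_*)$. Altogether,

$$\|\dot y\|\le C\varepsilon\sigma P\rho^{1/4},\qquad \beta\|\ddot y-q\dot y\|\le C\beta\min(1,\varepsilon P)\,\sigma P\rho^{1/4}. \tag{3.7}$$

### C. Decay of perturbations

Decompose a solution of the linearized equation as

$$\delta\phi=\tau\dot\phi+\eta,\qquad \eta\perp\mathbf 1,\qquad u=\dot\tau.$$

The variables $(u,\eta,\dot\eta)$ describe the perturbation modulo a time shift. For $\beta=0$, $\eta$ alone does so.

Put $f=-\langle\Pi\cos\phi,\eta\rangle$. Since $\dot\phi$ itself solves the linearized equation, projection along $\mathbf 1$ and onto its complement yields

$$\beta\frac{d}{dt}(p^2u)+p^2u=pf, \tag{3.8a}$$

$$\beta\ddot\eta+\dot\eta+l^{-1}A\eta=-\Pi(\eta\cos\phi)-\frac fp\,\dot y-2\beta(\ddot y-q\dot y)\,u. \tag{3.8b}$$

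Suppose a solution of (3.8) is bounded for $t\le0$, and let $H=\sup_{t\le0}\|\eta\|$. Then $|f|\le2\sigma H$. We also have $p(t-s)\le P\rho(t)^{3/4}e^{3\mu s/4}$. Solving (3.8a) from $-\infty$ therefore gives

$$|u|\le\frac{8\sigma HP\rho^{3/4}}{p^2}=\frac{8\sigma H}{p\,\rho^{1/4}}.$$

This also holds for $\beta=0$, where $u=f/p$.

In (3.8b) the factor $\rho^{-1/4}$ cancels against (3.7), and $\sigma^2P/p\le16$. Convolving with $g$, we find

$$H\le C\big[\varepsilon+\beta\varepsilon\min(1,\varepsilon P)\big]H.$$

Hence there is a constant $\varepsilon_0>0$ such that no nonzero solution of (3.8) is bounded in the past when

$$\varepsilon+\beta\varepsilon\min(1,\varepsilon P)\le\varepsilon_0. \tag{3.9}$$

We pass from this to stability by a compactness argument of Sacker–Sell type [11]. Let $\Psi$ be the one-turn return map of the section $\Sigma=0$. It is a local diffeomorphism near $\mathcal A_0=\mathcal A\cap\{\Sigma=0\}$ and maps $\mathcal A_0$ onto itself.

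Every unit tangent vector of the section over $\mathcal A_0$ is stretched beyond length 2 by some backward iterate. By compactness, the number of iterations needed is bounded. Repeating this gives uniform exponential growth backward. Some power $\Psi^m$ therefore has derivative of norm below $1/4$ on $\mathcal A_0$, and it halves distances in small balls centred on $\mathcal A_0$.

Cover $\mathcal A_0$ by finitely many such balls and iterate $\Psi^m$. The same number of arbitrarily small balls then covers $\mathcal A_0$, so this set is finite. Being connected, $\mathcal A$ is a single exponentially stable closed orbit.

Finally, the flow carries a loop winding once in $\Sigma$ into a tubular neighbourhood of this orbit. The winding number of the orbit thus divides 1, and the orbit is a locked state. We have proved:

**Proposition.** *If (3.9) holds and $i_0>1$, then (2.2) is globally locked for every $a$.*

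## IV. Junctions with large capacitance

Consider a sequence of parameters with $l\to0$ and $\beta^3l\le M$, along which (3.9) fails. Then $\varepsilon\to0$, and $\beta\varepsilon=\beta l+\sqrt{\beta^3l}$ is bounded. Both $\beta\varepsilon$ and $\varepsilon P$ must stay away from zero. Consequently

$$\beta\asymp l^{-1/3}\to\infty,\qquad \omega_k\asymp\beta,\qquad i_0\ge\text{const}\cdot\beta. \tag{4.1}$$

No upper bound on $i_0$ is assumed.

### A. Slow variables

With $x=2\beta(p-i_0)$, define

$$\xi=x-\frac2{i_0}\langle\cos(\Sigma+a),\mathbf 1\rangle,\qquad B_k=e^{-i\Sigma}\,\Pi_k(\dot y+i\omega_ky),\qquad T=\frac{\Sigma}{2\beta i_0}.$$

Then $y=\sum_k\omega_k^{-1}\operatorname{Im}(B_ke^{i\Sigma})$, and (3.1) is exactly

$$\beta\dot\xi=-x\Big(1-\frac{\langle\sin(\Sigma+a),\mathbf 1\rangle}{i_0}\Big)-2\beta\langle\sin\phi-\sin(\Sigma+a),\mathbf 1\rangle, \tag{4.2a}$$

$$\beta\dot B_k=-i\beta(p-\omega_k)B_k-e^{-i\Sigma}\big[\operatorname{Re}(B_ke^{i\Sigma})+\Pi_k\sin\phi\big]. \tag{4.2b}$$

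On $\mathcal A$, (3.2) gives $y=O(1/\beta)$ and $\dot y=-\dot g*\Pi\sin\phi=O(1)$. So the $B_k$ are uniformly bounded there. Equation (4.2a) reads $\beta\dot\xi=-(1+o(1))\xi+O(1)$, which bounds $\xi$ uniformly as well.

We take $T$ as the independent variable and denote $d/dT$ by a prime. Put $\nu_k=\omega_k/i_0$. Using the identity $2\beta i_0(1-\omega_k/p)=D_k+x\omega_k/p$, we obtain

$$\xi'=-2\xi-\sum_k\frac{2\beta}{\omega_k}\operatorname{Im}\big[\langle B_k,c_k\rangle+e^{2i\Sigma}\langle B_k,\bar c_k\rangle\big]+O(1/\beta), \tag{4.3a}$$

$$B_k'=-(1+iD_k+i\nu_k\xi)B_k+ic_k-e^{-2i\Sigma}(\bar B_k+i\bar c_k)+O(1/\beta). \tag{4.3b}$$

The remainders and their first derivatives in $(\xi,B)$ are $O(1/\beta)$ on bounded sets, uniformly in $T$.

Pass to a subsequence on which $c_k$, $\nu_k$ and $\beta/\omega_k$ converge, and on which each $D_k$ converges or tends to $\pm\infty$. The differences of the $D_k$ diverge, so at most one mode has a finite limit. If there is such a mode, call it $j$ and write $B=B_j$. Denote the limits of $D_j$, $c_j$, $\beta/\omega_j$ by $D$, $c$, $\alpha$. Note that $\nu_j\to1$.

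For every other mode put $\tilde B_k=e^{iD_kT}B_k$. In the variables $w=(\xi,B,\tilde B_k)$, the right-hand side of (4.3) is bounded on bounded sets. Its explicitly oscillating terms have the frequencies

$$4\beta i_0,\qquad |D_k|,\qquad 2\beta(i_0+\omega_k),\qquad 4\beta\omega_k\qquad(k\ne j).$$

All of these diverge. One integration by parts shows that such terms contribute $o(1)$ over bounded $T$-intervals. The same holds in the variational equation.

By Gronwall's inequality, the evolution maps over bounded intervals converge in $C^1$, uniformly on bounded sets and in the starting time, to the flow of

$$\xi'=-2\xi-2\alpha\operatorname{Im}\langle B,c\rangle,\qquad B'=-(1+iD+i\xi)B+ic,\qquad \tilde B_k'=-(1+i\nu_k\xi)\tilde B_k. \tag{4.4}$$

If there is no resonant mode, $B$ is absent.

### B. The limiting flow

The $\tilde B_k$ and the part of $B$ orthogonal to $c$ decay in norm like $e^{-T}$. Moreover,

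$$(\xi+\alpha\|B\|^2)'=-2(\xi+\alpha\|B\|^2).$$

All these quantities vanish on a solution that is bounded for all $T$. If $B$ is absent or $c=0$, the only such solution is the origin, a hyperbolic sink.

Otherwise these solutions lie on the invariant surface $B=iZc$, $\xi=-G|Z|^2$, $\tilde B_k=0$, where $G=\alpha\|c\|^2=\lim G_j$. On this surface,

$$Z'=1-\big[1+i(D-G|Z|^2)\big]Z. \tag{4.5}$$

This is the familiar amplitude equation of a driven Duffing oscillator. Its equilibria are $Z=1/(1+iX)$ with $h_G(X)=D$. The Jacobian there has trace $-2$ and determinant $(1+X^2)h_G'(X)$. The directions transverse to the surface are stable. So (4.4) has one hyperbolic sink if $(G,D)\notin\overline W$. If $(G,D)\in W$, it has two sinks and a saddle with one unstable direction.

The planar field (4.5) has divergence $-2$ everywhere, which excludes closed orbits and homoclinic loops. By the Poincaré–Bendixson theorem, every nonconstant solution bounded for all $T$ runs from the saddle to a sink.

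### C. Return to the exact equations

Suppose the limit is not on $\partial W$, and let $w_*$ be an equilibrium of (4.4). We use the standard persistence argument of averaging theory [12].

Consider the equations $w(n+1)=\Phi_n(w(n))$, $n\in\mathbb Z$, where $\Phi_n$ are the exact unit-time maps. For the limiting flow, their linearization at $w_*$ is invertible on bounded sequences, by hyperbolicity. The $C^1$ convergence and the contraction principle give fixed small radii $R>R'>0$ with the following properties, far enough along the parameter sequence.

1. Exactly one solution stays within $R$ of $w_*$ for all $T$. It tends to $w_*$ uniformly as $l\to0$.
2. This solution is hyperbolic, with as many unstable directions as $w_*$.
3. If $w_*$ is a sink, it attracts every solution that comes within $R'$ of $w_*$.

The shift $\Sigma\to\Sigma+2\pi$ maps solutions to solutions. Apart from translating $T$, it only multiplies each $\tilde B_k$ by a phase factor, which preserves the distance from $w_*$. By uniqueness, the solution in item 1 is invariant under this shift. It is therefore a locked state.

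It remains to exclude everything else. Take a solution that does not converge to one of these stable states. Its $\omega$-limit set lies in $\mathcal A$ and stays at least $R'$ from the sinks, since their basins are open.

We claim that, far enough along the sequence, this forces a saddle to exist and the limit set to lie within $R$ of it. Otherwise choose offending solutions in such limit sets, and translate the offending times to $T=0$. They are uniformly bounded and equicontinuous. A subsequence converges to a solution of (4.4) that is bounded for all $T$, avoids the sinks, and is not the saddle. Section IV B excludes this.

By item 1, the limit set is thus the saddle locked state. We arrive at the main result.

**Theorem 1.** *Fix $A$, the weights, and $M>0$. There is $l_0>0$ such that the following holds for all $l<l_0$, all $\beta\ge0$ with $\beta^3l\le M$, all $i_0>1$ and all $a$.*

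*(i) If every $(G_k,D_k)$ is at distance at least $1/M$ from $W$, the system is globally locked.*

*(ii) If some $(G_k,D_k)$ lies in $W$ at distance at least $1/M$ from $\partial W$, there are exactly three locked states. Two are exponentially stable, and one is a saddle with one unstable direction. Every solution converges to one of their orbits.*

*Proof.* Otherwise there is a sequence of counterexamples with $l\to0$, all of the same case. In case (i), the Proposition shows that they violate (3.9), so (4.1) holds. In case (ii), $G_k$ is bounded and exceeds $G_*$, and $D_k$ is bounded, which again gives (4.1). Along a subsequence, the limit is nonresonant or outside $\overline W$ in case (i), and inside $W$ in case (ii). Sections IV A–C then give the asserted behaviour, a contradiction. ∎

In case (ii), the three frequencies are $v=\omega_k+X/(2\beta)+o(1/\beta)$, where $X$ runs through the roots of (2.4). This follows from $\xi=X-D$ at the equilibria.

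## V. Parameter-splitting and the locking threshold

Let $\beta_c$ be the supremum of all $b$ such that the system is globally locked for every $\beta\in[0,b]$ and every $i_0>1$. By (2.3),

$$G_k^2=\beta^3l\,\|c_k\|^4/\lambda_k.$$

If all $G_k$ are below $G_*$ by a fixed margin, Theorem 1(i) applies at every bias. If one exceeds $G_*$ by a fixed margin, we can choose the bias so that Theorem 1(ii) applies. Hence, for fixed $a$ with $\sigma\ne0$,

$$\boxed{\;\lim_{l\to0}\beta_c^3\,l=\frac{64}{27}\,\min_{k:\,c_k\ne0}\frac{\lambda_k}{\|\Pi_ke^{ia}\|^4}\;} \tag{5.1}$$

The cell (2.1) takes the form (2.2) with

$$Ax=\Big(\frac{x_1-x_2}{m_1},\frac{x_2-x_1}{m_2}\Big),\qquad a=\tfrac12(-\varphi_e,\varphi_e),\qquad \varphi_e=\varphi-l\vartheta i_0.$$

It has one mode, with

$$\lambda=\frac2{1-\vartheta^2},\qquad \|c\|^2=(1-\vartheta^2)\sin^2(\varphi_e/2).$$

The bias dependence of $\varphi_e$ does not affect the limit. Indeed, if $\beta^3l\le M$ and $(G,D)$ is within distance $1$ of $W$, then $G\ge1/2$ and $D$ is bounded. This gives $i_0=O(l^{-1/3})$ and $\varphi_e=\varphi+O(l^{2/3})$. Therefore

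$$\lim_{l\to0}\beta_c^3\,l=\frac{128}{27\,(1-\vartheta^2)^3\sin^4(\varphi/2)}, \tag{5.2}$$

which is (1.1).

The least favourable case is a symmetric cell at half a flux quantum. Parameter splitting of any size raises the threshold by the factor $1/(1-\vartheta^2)$. At zero flux the same argument gives $\beta_c^3l\to\infty$.

## VI. The voltage phase shift

We now take identical junctions, a fixed bias $i_0>1$, and $\beta$ in a fixed bounded interval $[0,\beta_1]$. Constants may depend on $i_0$ and $\beta_1$. For small $l$, the Proposition gives a unique locked state. Being hyperbolic, it depends continuously on the flux.

Let $V_{1,2}$ be the fundamental Fourier coefficients of the two voltages. As in [1], we measure the phase shift between the fundamentals, $\delta=\arg(V_2/V_1)$.

For $0\le\varphi\le2\pi$ put $\gamma=(\pi-\varphi)/2$ and $\kappa=2/l$. Write

$$\phi_{1,2}=\Sigma\mp(\varphi/2-d),\qquad \Sigma=\theta+\chi,\qquad \theta=vt,$$

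with the time origin chosen so that $\chi$ has zero mean. With $\mathcal L=\beta\partial_t^2+\partial_t$, Eq. (2.1) becomes

$$\mathcal L\chi=i_0-v-\sin\Sigma\,\sin(\gamma+d),\qquad (\kappa+\mathcal L)d=\cos\Sigma\,\cos(\gamma+d). \tag{6.1}$$

A subscript $n$ on $\chi$, $d$ or a bracket denotes the coefficient of $e^{in\theta}$. Thus $V_{1,2}=iv(\chi_1\pm d_1)$, and $\mathcal L$ acts as

$$Y_n=inv-\beta n^2v^2.$$

Both $|Y_n|$ and $|\kappa+Y_n|$ are at least $|n|v$, and $i_0-1\le v\le i_0+1$. Solving (6.1) therefore gains one Sobolev derivative, uniformly in the parameters. By induction, all derivatives of $\chi$ and $d$ are uniformly bounded. The second equation then gives $d=O(l)$, with all derivatives. The remainders below may accordingly be differentiated.

### A. Away from half a flux quantum

We show that $|\chi_1|\ge\text{const}\cdot|\gamma|$ for $|\gamma|\ge Kl$, with $K$ large. Equation (6.1) gives $\chi=O(|\gamma|+l)$ and $Y_1\chi_1=i\gamma/2+O(\gamma^2+l)$. This settles small $\gamma$.

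Suppose now that $\chi_1\to0$ as $l\to0$ while $\gamma$ stays away from zero. A subsequence converges to a running solution of $\mathcal L\Sigma=i_0-\sin\gamma\sin\Sigma$. Its acceleration $b=\ddot\Sigma$ is orthogonal to $1$, $\cos\theta$ and $\sin\theta$, and satisfies

$$\beta\dot b+b=-\sin\gamma\,\dot\Sigma\cos\Sigma.$$

The right-hand side has exactly two zeros per period. So $b$ has at most two: this is immediate for $\beta=0$, and otherwise $e^{t/\beta}b$ is strictly monotone between them. Having zero mean, $b$ changes sign exactly twice. Some combination of $1,\cos\theta,\sin\theta$ then has the same sign as $b$, contradicting orthogonality.

### B. Near half a flux quantum

Let $|\gamma|\le Kl$. Then $\chi=O(l)$, and (6.1) gives

$$d=\kappa^{-1}\cos\Sigma-\kappa^{-2}\mathcal L\cos\theta+O(l^3),$$

$$\mathcal L\chi=i_0-v-\gamma\sin\Sigma-\frac{\sin2\Sigma}{2\kappa}+\kappa^{-2}\sin\theta\,\mathcal L\cos\theta+O(l^3).$$

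The mean gives $v=i_0+O(l^2)$, so we may evaluate $Y_n$ at $v=i_0$. Up to $O(l^2)$, the only positive harmonics of $\chi$ are

$$\chi_1=\frac{i\gamma}{2Y_1},\qquad \chi_2=\frac{i}{4\kappa Y_2}.$$

To the same accuracy,

$$[\sin\Sigma]_1=\frac1{2i}+\frac{\chi_2}2,\qquad [\cos\Sigma]_1=\frac12+\frac{\chi_2}{2i},\qquad [\sin2\Sigma]_1=\bar\chi_1.$$

The term $\sin\theta\,\mathcal L\cos\theta$ has only even harmonics. Substituting back, we find

$$\chi_1=\frac{i\gamma}{2Y_1}\Big[1-\frac1{4\kappa Y_2}+\frac1{2\kappa\bar Y_1}\Big]+O(l^3),$$

$$d_1=\frac1{2\kappa}\Big[1+\frac1{4\kappa Y_2}-\frac{Y_1}\kappa\Big]+O(l^3).$$

Dividing by the coefficient of $\gamma$, and combining with Sec. VI A, proves the following.

**Theorem 2.** *For every large fixed $K$ and all small $l$, the locked state satisfies*

$$V_2/V_1=1+O(l/|\gamma|)\qquad(|\gamma|\ge Kl), \tag{6.2}$$

$$V_{1,2}=V_0\,[\gamma\pm\Lambda+O(l^3)]\qquad(|\gamma|\le Kl), \tag{6.3}$$

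*where $V_0\ne0$ is a common factor and*

$$\Lambda=\frac{li_0}2(1+i\beta i_0)\Big[1+\frac l2\Big(\frac1{2Y_2}-\frac1{2\bar Y_1}-Y_1\Big)\Big],\qquad Y_n=ini_0-\beta n^2i_0^2.$$

Equation (6.2) proves the smallness of the phase shift found in [1] and extends it to any fixed $\beta$. Equation (6.3) has two further consequences.

**(i) Shape of the step.** For $\beta=0$ and $\varphi-\varphi^*=O(l^2)$, it gives

$$\delta=\frac\pi2+\arctan\frac{\varphi-\varphi^*}{\Gamma}+O(l),\qquad \varphi^*=\pi-i_0l,\qquad \Gamma=\frac{l^2}2\Big(i_0^2+\frac34\Big). \tag{6.4}$$

The position $\varphi^*$ agrees with [1]. The width is a second-order quantity, and the first-order Fourier coefficients of [1] would give $9l^2/16$ instead.

**(ii) Reversal of the step.** For general $\beta$,

$$\operatorname{Im}\Lambda=\frac{li_0^2}2(\beta-\beta_0)+O(\beta l^2),\qquad \beta_0=\frac l2\Big(1+\frac3{4i_0^2}\Big). \tag{6.5}$$

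Let $|\beta-\beta_0|$ exceed a sufficiently large multiple of $l^2$. Then $\operatorname{Im}\Lambda$ dominates the remainder in (6.3). As $\gamma$ decreases through zero, the two brackets pass the origin on opposite sides. Outside this range, (6.2) keeps $V_2/V_1$ near 1.

Over one flux period, $\delta$ therefore changes by $+2\pi$ if $\beta<\beta_0$ and by $-2\pi$ if $\beta>\beta_0$. A capacitance as small as $\beta\sim l$ already decides which junction leads in the transition region.

## VII. Summary

We have determined the long-time behaviour of every solution of a strongly coupled cell or parallel array for bounded $\beta^3l$, outside an arbitrarily thin neighbourhood of the fold curves. The result is uniform in the flux and in the bias $i_0>1$. Global locking first fails at the fold of an $LC$ resonance, which gives the sharp thresholds (5.1) and (5.2). No subharmonic, quasiperiodic or chaotic state appears earlier.

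For the symmetric cell we also obtained the voltage phase shift with controlled errors, including the width of its step and the capacitance at which the step reverses.

The theorems are asymptotic in $l$. We have not computed $l_0$, which depends on the array. The threshold at zero flux lies beyond the scale $l^{-1/3}$ and is not determined here. Undercritical bias, noise, and junctions with unequal $I_CR_N$ or $R_NC$ are not covered.

## References

1. M. Basler, W. Krech and K. Yu. Platov, *Theory of phase-locking in small Josephson junction cells*, arXiv:cond-mat/9502048 (1995).
2. R. He and S. Yuan, arXiv:2611.30724 (2026).
3. M. Levi, F. C. Hoppensteadt and W. L. Miranker, Quart. Appl. Math. **36**, 167 (1978).
4. C. Baesens and R. S. MacKay, Nonlinearity **11**, 949 (1998); **17**, 567 (2004).
5. W. Shen, Z. Shen and S. Zhou, Stoch. Dyn. **13**, 1350002 (2013).
6. W.-X. Qin, C.-L. Xu and X. Ma, SIAM J. Math. Anal. **40**, 952 (2008).
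7. A. Saadatpour and M. Levi, Physica D **244**, 68 (2013).
8. H. H. Zappe and B. S. Landman, J. Appl. Phys. **49**, 344 (1978).
9. T. Strunz and F.-J. Elmer, arXiv:cond-mat/9805287 (1998), Sec. III.
10. L. D. Landau and E. M. Lifshitz, *Mechanics*, §29.
11. R. J. Sacker and G. R. Sell, J. Differential Equations **15**, 429 (1974).
12. J. K. Hale, *Ordinary Differential Equations* (Wiley, 1969), Chaps. IV and V.
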